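# A short proof of the magnetic Hopf–Rinow theorem on half-Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier and Ruscelli proved a Hopf–Rinow theorem for right-invariant magnetic systems on half-Lie groups above Mañé's critical value. We prove its five numbered assertions from textbook facts alone. Both completeness statements follow from one chart at the identity. The existence of minimizers follows from one identity, which reduces the free-time action to a Hilbert norm minus a linear functional. The supplement on the subgroups $G^\ell$ is reduced to the known Riemannian case.

## 1. Statement and context

A *half-Lie group* is a topological group and smooth manifold whose right translations are smooth. Let $G$ be a connected half-Lie group with a smooth, strong, right-invariant Riemannian metric $g$. Then $\mathfrak g=T_eG$ is a Hilbert space. We write $vy\in T_{xy}G$ for the right translate of $v\in T_xG$ by $y$.

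Let $\sigma$ be a smooth right-invariant two-form, and define $Y$ by $g(Yu,w)=\sigma(u,w)$. A *magnetic geodesic* is a solution of
$$\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma. \tag{1}$$
Since $Y$ is skew, the energy $\frac12|\dot\gamma|^2$ is constant. Right translates of solutions are solutions.

For a one-form $\alpha$ and $\kappa>0$, put
$$F(v)=\sqrt{2\kappa}\,|v|-\alpha(v),\qquad 
S(\gamma)=\int_0^T\Big(\tfrac12|\dot\gamma|^2-\alpha(\dot\gamma)+\kappa\Big)\,dt .$$
Let $d_F(x,y)$ be the infimum of $\int F(\dot\gamma)\,dt$ over piecewise smooth paths from $x$ to $y$. For $z\in G$, put
$$A_z=\{\dot\gamma\gamma^{-1}:\ \gamma\in H^1([0,1],G),\ \gamma(0)=e,\ \gamma(1)=z\}\subset L^2([0,1],\mathfrak g).$$
If $G$ is $L^2$-regular, this is the set $\{\xi:\operatorname{evol}(\xi)=z\}$ used in [MR]. Finally, $G^\ell$ is the group of those $x$ for which left translation by $x$ and by $x^{-1}$ are both $C^\ell$.

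**Theorem.** *In (b) and (c), assume that $\sigma=d\alpha$ for a smooth right-invariant one-form $\alpha$, and that $\kappa>\frac12|\alpha_e|^2$.*

**(a)** *Every magnetic geodesic extends to all of $\mathbb R$.*

**(b)** *The distance $d_F$ is bi-Lipschitz equivalent to the Riemannian distance $d$, and it is complete.*

**(c)** *Let $x,y\in G$, and suppose that $A_{yx^{-1}}$ is sequentially weakly closed. Then some magnetic geodesic of energy $\kappa$ from $x$ to $y$ minimizes $S$ among all $H^1$ paths from $x$ to $y$, of any duration. (For $x=y$ it is a segment of duration zero.)*

**(d)** *For every $\ell\ge1$, statement (a) also holds for the restricted system $(G^\ell,g,\sigma)$.*

### How this gives the theorem of Maier and Ruscelli

In [MR, Theorems 1.6 and 4.1], the lift of $\sigma$ to the universal cover $\hat G$ is assumed to have a right-invariant primitive. Mañé's critical value $c$ is the infimum of $\frac12|\hat\alpha_e|^2$ over all such primitives.

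Given $\kappa>c$, take any such primitive with $\frac12|\hat\alpha_e|^2<\kappa$. These are exactly the ones for which $F$ is positive on nonzero vectors. The cover $\hat G$ is again a half-Lie group. Its deck transformations are right translations, so $\hat\alpha$ descends to a right-invariant primitive on $G$. Hence the Theorem applies to both $G$ and $\hat G$.

- Their item (1) is (b) for $\hat G$.
- Their items (2)–(4) follow from (a), since the magnetic exponential map evaluates solutions at time one.
- Their item (5) follows from (c). Their Theorem 1.6 assumes weak closedness on $G$, and (c) gives a minimizer among all paths in $G$. Their Theorem 4.1 assumes it on $\hat G$. Applying (c) there and projecting gives a minimizer in every homotopy class.
- Their closing statement on $G^\ell$ follows from (d).

### Previous work

On closed manifolds, connecting orbits above the critical value were obtained by Contreras [C] and Merry [Me]. The case $\sigma=0$ of the Theorem is due to Bauer, Harms and Michor [BHM, Theorem 7.7], after work of Bruveris and Vialard [BV] and of Gay-Balmaz and Ratiu [GR].

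I know two proofs in the magnetic case.

- The proof in [MR] develops the Hamiltonian and Lagrangian formalisms, identifies the flow with a Finsler geodesic flow, constructs a Chern connection, and minimizes the Finsler energy. It takes metric completeness from [BHM].
- The sequel [MR2] obtains complete flows and minimizers within a general theory of right-invariant Tonelli Lagrangians.

### What is new

The contribution is the proof, and chiefly the use of identity (3) below. In [MR], the inequality $\sqrt{2\kappa}\,r\le\frac12r^2+\kappa$ is applied pointwise to the speed, which leads to Finsler geometry. We apply it once, to the $L^2$ norm of the velocity. This eliminates the duration and produces a minimizer of the smooth quadratic action directly. No Finsler geodesics, Chern connection, symplectic form or evolution map are needed. In particular, $L^2$-regularity is not assumed.

Several ideas are borrowed. Deriving completeness from homogeneity is classical and appears in [GR, BHM]. Minimizing over $A_z$ follows [BV, BHM]. Eliminating the duration is a form of the Maupertuis–Jacobi principle. The equivariance argument in (d) goes back to Ebin and Marsden [EM].

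Parts (a)–(c) use no result from these papers. Part (d) is not self-contained: it quotes two non-magnetic facts about $G^\ell$ from [BHM], stated in Section 4, which I do not reprove.

## 2. Completeness: proof of (a) and (b)

Identify a neighbourhood of $e$ with an open subset of $\mathfrak g$, using a chart that sends $e$ to $0$ and has derivative the identity there. Write $B_r=\{q:|q|_e\le r\}$. In this chart, (1) reads
$$\dot q=v,\qquad \dot v=-\Gamma_q(v,v)+Y_qv . \tag{2}$$
The coefficients $\Gamma$ and $Y$ are smooth because $g$ is strong. Choose $r>0$ so small that:

- $B_{3r}$ lies in the chart and is closed in $G$ (topological groups are regular spaces);
- $\frac12|v|_e\le|v|_q\le2|v|_e$ for $q\in B_{3r}$;
- $\Gamma$, $Y$ and their first derivatives are bounded on $B_{3r}$.

**Proof of (a).** Fix $s>0$. The right side of (2) is bounded and Lipschitz on $B_r\times\{|v|_e\le s+1\}$. By Picard–Lindelöf, there is $\tau>0$ such that every solution starting at $e$ with speed at most $s$ exists for $|t|\le\tau$. By right translation, the same $\tau$ works at every starting point. Speed is conserved, so such a solution can be continued by $\tau$ in both directions from each of its points. It therefore extends to $\mathbb R$. ∎

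**Proof of (b).** A path that starts in $B_r$ and leaves $B_{3r}$ has length at least $r$. Hence
$$\tfrac12|p-q|_e\le d(p,q)\le2|p-q|_e\qquad(p,q\in B_r),$$
so $B_r$ is $d$-complete. Similarly, $d(e,p)<r/2$ implies $p\in B_r$.

Let $(x_n)$ be $d$-Cauchy, and choose $m$ with $d(x_n,x_m)<r/2$ for all $n\ge m$. Right translations are isometries, so $(x_nx_m^{-1})_{n\ge m}$ is a Cauchy sequence in $B_r$. It converges, and hence so does $(x_n)$. Finally, $|\alpha|$ is constant by invariance, so
$$(\sqrt{2\kappa}-|\alpha_e|)\,d\ \le\ d_F\ \le\ (\sqrt{2\kappa}+|\alpha_e|)\,d .$$
Both constants are positive. Thus $d_F$ is forward and backward complete. ∎

## 3. Minimizers: proof of (c)

After a right translation we may assume $x=e$. The set $A_y$ is nonempty because $G$ is connected.

It also lies in $L^2$. Indeed, in the chart above, $\dot\gamma(t)\gamma(t)^{-1}$ is almost everywhere the limit of the continuous functions $n\cdot\big(\gamma(t+\frac1n)\gamma(t)^{-1}\big)$. So it is strongly measurable, and its norm is $|\dot\gamma(t)|$.

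**Step 1: existence.** Put $s=\sqrt{2\kappa}$, write $\|\cdot\|$ for the norm of $L^2([0,1],\mathfrak g)$, and define
$$N(\xi)=s\|\xi\|-\int_0^1\alpha_e(\xi)\,dt\ \ge\ (s-|\alpha_e|)\,\|\xi\| .$$
Let $\gamma:[0,T]\to G$, with $T>0$, be an $H^1$ path from $e$ to $y$. Let $\xi\in A_y$ correspond to the rescaled path $t\mapsto\gamma(Tt)$. Every pair $(\xi,T)\in A_y\times(0,\infty)$ arises in this way. By right invariance,
$$S(\gamma)=\frac{\|\xi\|^2}{2T}-\int_0^1\alpha_e(\xi)\,dt+\frac{s^2T}{2}
=N(\xi)+\frac{(\|\xi\|-sT)^2}{2T}. \tag{3}$$
In particular $S\ge0$, which settles the case $y=e$. Assume now that $y\ne e$.

A minimizing sequence for $N$ in $A_y$ is bounded, so it has a weakly convergent subsequence. By hypothesis the limit $\xi$ lies in $A_y$. It minimizes $N$ on $A_y$, because the norm is weakly lower semicontinuous and the linear term is weakly continuous. Since $y\ne e$, we have $\xi\ne0$.

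Take $T=\|\xi\|/s$. By (3), the corresponding path $\gamma$ minimizes $S$ among all paths from $e$ to $y$. Moreover,
$$\frac1T\int_0^T\tfrac12|\dot\gamma|^2\,dt=\frac{\|\xi\|^2}{2T^2}=\kappa. \tag{4}$$

**Step 2: the minimizer solves (1).** This is the classical argument of du Bois-Reymond. Let $I$ be a compact subinterval of $[0,T]$ that $\gamma$ maps into a chart. In that chart put $L(q,v)=\frac12g_q(v,v)-\alpha_q(v)$. Near the compact set $\gamma(I)$ we have
$$|\partial_qL|\le C(1+|v|^2),\qquad |\partial_vL|\le C(1+|v|).$$
Let $\eta$ be smooth and supported in the interior of $I$. These bounds allow us to differentiate $S(\gamma+\varepsilon\eta)$ under the integral sign, and minimality gives
$$\int_I(\partial_qL\cdot\eta+\partial_vL\cdot\dot\eta)\,dt=0.$$
So the momentum $p=\partial_vL=g_\gamma(\dot\gamma,\cdot)-\alpha_\gamma$ has weak derivative $\partial_qL\in L^1$, and we may take $p$ to be absolutely continuous.

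Since $g$ is strong, $g_q$ is an isomorphism onto the dual space, with inverse smooth in $q$. Almost everywhere,
$$\dot\gamma=g_\gamma^{-1}(p+\alpha_\gamma),\qquad \dot p=\partial_qL(\gamma,\dot\gamma).$$
Thus $(\gamma,p)$ is an absolutely continuous solution of a smooth ODE, and is therefore smooth. Evaluated on a constant vector $w$, the second equation says
$$\frac{d}{dt}\,g_\gamma(\dot\gamma,w)-\tfrac12(D_wg)(\dot\gamma,\dot\gamma)
=(D_{\dot\gamma}\alpha)(w)-(D_w\alpha)(\dot\gamma).$$
The left side is $g(\nabla_{\dot\gamma}\dot\gamma,w)$. The right side is $d\alpha(\dot\gamma,w)=g(Y\dot\gamma,w)$. So $\gamma$ is a magnetic geodesic. Its energy is constant, and equals $\kappa$ by (4). ∎

This completes the proof of items (1)–(5) of [MR].

## 4. The subgroups $G^\ell$: proof of (d)

For $v\in\mathfrak g$, let $R_v(y)=vy$. Let $\exp$ be the Riemannian exponential map of $g$. We quote two facts from [BHM].

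**(B1)** [BHM, Theorem 3.4, with local addition $\exp$.] *The group $G^\ell$ is a Banach half-Lie group, its inclusion in $G$ is smooth, and*
$$T_eG^\ell=\{v\in\mathfrak g:R_v\text{ is }C^\ell\}.$$

**(B2)** [BHM, §7; Theorem 7.5 for the geodesic flow.] *The map $\exp_e$ restricts to a smooth map $T_eG^\ell\to G^\ell$.*

We may norm $T_eG^\ell$ by $\sum_{j\le\ell}|\nabla^jR_v(e)|$, that is, by the $\ell$-jet of $R_v$ at $e$. Indeed, each $|\nabla^jR_v|$ is constant on $G$, so this norm is complete. By the closed graph theorem it is equivalent to the given norm.

Let $\gamma_v$ denote the solution of (1) with initial velocity $v$, and fix $s>0$. The map $\exp_e$ takes some ball in $\mathfrak g$ diffeomorphically onto a neighbourhood of $e$. By Section 2, that neighbourhood contains a $d$-ball, of radius $s\tau$ say. By invariance, the same radii work at every $y\in G$. So
$$W(t,v)=\exp_y^{-1}\gamma_v(t),\qquad v\in T_yG,\quad |v|<s,\quad |t|<\tau,$$
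is well defined. It is smooth by the implicit function theorem, and $W(t,vy)=W(t,v)y$. For $v\in\mathfrak g$ this means
$$R_{W(t,v)}=W(t,\cdot)\circ R_v .$$

Now let $v\in T_eG^\ell$ with $|v|<s$. The right side is $C^\ell$, and by the chain rule its $\ell$-jet at $e$ is smooth in $t$. Hence $t\mapsto W(t,v)$ is a smooth curve in $T_eG^\ell$. By (B2), $\gamma_v(t)=\exp_eW(t,v)$ is a smooth curve in $G^\ell$ for $|t|<\tau$.

The time $\tau$ depends only on $s$, speed is conserved, and $G^\ell$ has smooth right translations. We can therefore repeat the step as in (a). It follows that, for every $v\in TG^\ell$, the curve $\gamma_v$ is smooth in $G^\ell$ on all of $\mathbb R$.

It remains to check that these curves are exactly the magnetic geodesics of the restricted system. By the Koszul formula, a smooth curve $\beta$ in $G^\ell$ solves the restricted equation precisely when
$$E=\nabla_{\dot\beta}\dot\beta-Y\dot\beta$$
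is orthogonal to $TG^\ell$. But $E(t)$ is the difference of the accelerations of $\beta$ at time $t$ and of $\gamma_{\dot\beta(t)}$ at time $0$. These are curves in $G^\ell$ with the same velocity, so $E(t)$ is tangent to $G^\ell$. Thus the restricted equation is equivalent to $E=0$, which is (1). ∎

## 5. Two remarks

**The threshold of [MR2].** In (c), the inequality $\kappa>\frac12|\alpha_e|^2$ served only to bound $N$ from below. Suppose instead that, for some $0<\kappa_0<\kappa$, every loop has nonnegative action at level $\kappa_0$. Close up paths with one fixed return path and apply (3) at level $\kappa_0$. This gives
$$N(\xi)\ge(\sqrt{2\kappa}-\sqrt{2\kappa_0})\,\|\xi\|-C\qquad(\xi\in A_y).$$
The rest of the proof is unchanged. So it also yields minimizers for magnetic Lagrangians above the critical value $c(L)$ of [MR2].

**Minimizing on the cover.** If weak closedness is assumed only on $\hat G$, one cannot expect a minimizer among all paths in $G$. Let $H$ be a Hilbert space with orthonormal basis $e_0,e_1,\dots$, and let $\Lambda$ be the discrete subgroup generated by the vectors $e_0+(1+\frac1n)e_n$, $n\ge1$. Take $G=H/\Lambda$ and $\alpha=0$. On $\hat G=H$, the sets $A_z=\{\xi:\int_0^1\xi\,dt=z\}$ are weakly closed. The squared distances from $2e_0$ to the points of $\Lambda$ are
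$$\Big(2-\sum k_n\Big)^2+\sum\big(1+\tfrac1n\big)^2k_n^2 ,$$
where $(k_n)$ is a finitely supported integer sequence. They all exceed $2$, and their infimum is $2$. So no path from $0$ to $2e_0+\Lambda$ minimizes the action in $G$. Under that hypothesis, "minimizes the action" must refer to the cover, as it does in the proof in [MR].
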